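# Cover times of directed graphs: chaining without reversibility and an O(log log n) approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugiyama and Sato showed that their directed effective resistance determines the cover time of a weight balanced digraph within a factor $O(\log n)$. We prove two sharper results for all strongly connected digraphs. First, we extend the Ding–Lee–Peres theorem to non-reversible walks, with a loss that is logarithmic in a measure of irreversibility and is optimal. Second, we give a deterministic polynomial-time $O(\log\log n)$-approximation of the cover time of every irreducible Markov chain.

## 1. Results

Let $P$ be the random walk on a strongly connected weighted digraph with vertex set $V$, where $n=|V|\ge2$. Equivalently, $P$ is any irreducible finite Markov chain. Let $\pi$ be its stationary law, $h(x,y)$ the mean hitting time of $y$ from $x$, and $t_{\rm cov}$ the mean cover time from the worst starting vertex.

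Distances and diameters refer to the commute metric $\kappa(x,y)=h(x,y)+h(y,x)$. Put $D=\operatorname{diam}V$. The letters $c,C$ and the symbols $\lesssim,\asymp,O(\cdot)$ involve absolute constants only.

Sugiyama and Sato [1] define an effective resistance $R_{\mathcal G}$ by Kron reduction. Their escape-probability formula gives $\kappa(x,y)=\deg^+(x)R_{\mathcal G}(x,y)/\pi_x$, so $\kappa$ is their resistance metric, suitably normalized. For weight balanced digraphs they obtain
$$D/2\le t_{\rm cov}\le(1+\log n)D. \tag{1}$$
They leave the relation between resistance and cover time in general digraphs as a problem.

### Previous work

For $A\subseteq V$, let $\Gamma(A)=\gamma_2(A,\sqrt\kappa)^2$ be the square of Talagrand's functional:
$$\sqrt{\Gamma(A)}=\inf\max_{x\in A}\sum_{k\ge0}2^{k/2}\sqrt{\operatorname{diam}\mathcal A_k(x)}.$$
The infimum is over refining sequences of partitions with $\mathcal A_0=\{A\}$ and $|\mathcal A_k|\le2^{2^k}$, and $\mathcal A_k(x)$ is the cell containing $x$. One has $D\le\Gamma(V)\lesssim D\log n$.

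Matthews' bound [2] gives (1) for every irreducible chain. For **reversible** chains, Kahn, Kim, Lovász and Vu [3] found a deterministic $O((\log\log n)^2)$-approximation. Ding, Lee and Peres [4] then proved
$$t_{\rm cov}\asymp\Gamma(V), \tag{2}$$
and Zhai [5] obtained sharp asymptotics when $D=o(t_{\rm cov})$. Exact computation is #P-hard [8].

Without reversibility, Lehec [6] proved $t_{\rm cov}\lesssim\Gamma(V)$ and noted that the lower bound in (2) fails for the directed cycle. An upper bound through the symmetrized chain appears in [7]. To my knowledge, the lower bound in (2) had no non-reversible extension, and the best deterministic approximation ratio for general digraphs was $O(\log n)$.

### New results

We use two measures of irreversibility. The *cycle ratio* is
$$\rho=\max\frac{\sum_i h(x_{i+1},x_i)}{\sum_i h(x_i,x_{i+1})},$$
where the maximum is over cyclic sequences of at least two distinct vertices. The triangle inequality gives $1\le\rho\le n-1$.

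The *sector constant* $\beta$ is the least number with $|\mathcal E(f,g)|\le\beta\sqrt{\mathcal E(f,f)\mathcal E(g,g)}$ for all $f,g$, where $\mathcal E(f,g)=\langle(I-P)f,g\rangle_\pi$. For reversible chains $\rho=\beta=1$.

**Theorem 1.** Let $\lambda=\min\{\log_2(1+\rho),\beta\}$. Every strongly connected digraph satisfies
$$\Gamma(V)/\lambda\ \lesssim\ t_{\rm cov}\ \lesssim\ \Gamma(V).$$

The new part is the lower bound. It shows that (2) holds whenever $\rho$ or $\beta$ is bounded. For reversible chains it gives a proof of (2) without an isomorphism theorem, which was the aim of [6].

**Theorem 2.** There is a deterministic polynomial-time algorithm that, given any strongly connected digraph with rational weights, outputs a number $\Psi$ with
$$\Psi\ \lesssim\ t_{\rm cov}\ \lesssim\ L\Psi,\qquad L:=\log_2\log_2(4n).$$

I do not know whether a constant ratio is achievable for all digraphs.

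**Sharpness of Theorem 1 in $\rho$.** Let $1/n\le p\le1/2$. A pointer moves forward around $\mathbb Z_n$ and stops at each site it reaches independently with probability $1-p$. Its successive stops form a walk on a weight balanced digraph.

If $y\ne x$ lies $d$ sites ahead of $x$, Wald's identity gives $h(x,y)=(1-p)d+pn$. Hence $\kappa(x,y)=(1+p)n$, $\Gamma(V)\asymp n\log n$ and $\rho\le1/p$. The number of laps needed to cover is the maximum of $n-1$ independent geometric variables, so
$$t_{\rm cov}\asymp\frac{n\log n}{\log(1/p)}\lesssim\frac{\Gamma(V)}{\log(1+\rho)}.$$
Thus the factor $\log(1+\rho)$ is optimal throughout its range.

These graphs all have the same metric $\kappa$ up to a factor $3/2$, so Theorem 2 has to use directional information. At $p=e^{-\sqrt{\log n}}$, the quantity $\Gamma(V)$ and both of Matthews' bounds are off by a factor of order $\sqrt{\log n}$.

## 2. Preliminaries

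We run the walk in continuous time at rate one, which preserves mean hitting and cover times. All lemmas below hold for irreducible finite chains with arbitrary jump rates.

Let $H_x$ and $H_A$ be hitting times, counted from time $0$, and let $\tau_A=\max_{x\in A}H_x$. Put
$$u(x,A)=\mathbb E_x\tau_A,\qquad T(A)=\max_{x\in A}u(x,A),\qquad T_-(A)=\min_{x\in V}u(x,A).$$
These quantities increase with $A$. They are set to zero for $A=\emptyset$, as is $\Gamma$. For $A\neq\emptyset$, the strong Markov property gives
$$\mathbb E_xH_A+T_-(A)\le u(x,A)\le h(x,y)+u(y,A). \tag{3}$$
In particular, the minimum defining $T_-(A)$ is attained in $A$. Since $u(y,A)=u(y,A\setminus\{y\})$, it follows that
$$0\le T_-(A)-T_-(A\setminus\{y\})\le\operatorname{diam}A\qquad(y\in A). \tag{4}$$

**Kron reduction.** Given $W\subseteq V$ with $|W|\ge2$, define a chain on $W$ as follows. At $x$, it waits an exponential time of mean $\mathbb E_xH_{W\setminus\{x\}}$ and then jumps according to the hitting distribution of $W\setminus\{x\}$. Up to row scaling, its Laplacian is the Kron reduction of [1].

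The sequence of successive distinct states in $W$ keeps its law, and the mean time from each state to the next is unchanged. So $u(x,A)$ is unchanged for $x\in W$ and $A\subseteq W$. When we *reduce to $W$*, we pass to this chain. All its mean hitting times are at most $\operatorname{diam}W$.

We use the following published results.

**(M) Matthews [2]; see also [6].** For $|A|\ge2$,
$$\min_{x\ne y\in A}h(x,y)\cdot\log|A|\le T_-(A)\le T(A)\le(1+\log|A|)\operatorname{diam}A.$$
Note that $1+\log n\le2^L$.

**(K) Kac's moment bound [11].** If a hitting time of a Markov chain has mean at most $a$ from every state, then its $p$th moment is at most $p!\,a^p$.

**(T) Talagrand's growth theorem [9, §§2.8–2.9].** For each $\theta\in(0,1)$ there is an integer $K\geq1$ with the following property. Let $\Phi\ge0$ be an increasing function on subsets of $W$, and let $\alpha>0$. Suppose that
$$\Phi\Big(\bigcup_{i\le N}A_i\Big)\ge\alpha\sqrt{r\log N}+\min_i\Phi(A_i)$$
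whenever $r>0$, $N\ge2$, and the nonempty sets $A_i\subseteq W$ have diameters at most $\theta r$, mutual distances at least $r$, and union of diameter at most $Kr$. Then
$$\sqrt{\Gamma(W)}\le K\big(\Phi(W)/\alpha+\sqrt{\operatorname{diam}W}\big).$$

**(U) Ultrametric skeletons [10, Theorem 1.1 with $\varepsilon=1/2$].** There is an absolute integer $a_0\ge0$ with the following property. For each probability measure $\nu$ on a finite metric space $(S,\kappa)$, there are $S'\subseteq S$, an ultrametric $d\le\kappa$ on $S'$, and a probability measure $\nu'$ on $S'$ such that closed balls satisfy
$$\nu'(B_d(y,s))\le\nu(B_\kappa(y,2^{a_0}s))^{1/2}\qquad(y\in S',\ s\ge0).$$

**(A) Ding, Lee and Peres [4].** The functional $\gamma_2$ of a finite metric space can be computed within an absolute factor in deterministic polynomial time.

We begin with a concentration estimate. The martingale in its proof is of the kind used by Aldous [12].

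**Lemma 3.** Let $\operatorname{diam}V\le\Delta$ and $A\subseteq V$. From every starting state, and for $z\ge1$,
$$\operatorname{Var}\tau_A\lesssim\Delta(T_-(A)+\Delta),\qquad \mathbb P\big(\sqrt{\tau_A}>\sqrt{T_-(A)}+C\sqrt{\Delta z}\big)\le e^{-z}.$$

*Proof.* Let $U_t$ be the part of $A$ not visited by time $t$, and put $g_t=T_-(U_t)$. Then
$$Y_t:=\mathbb E[\tau_A\mid\mathcal F_t]=u(X_t,U_t)+t\wedge\tau_A,\qquad 0\le u(X_t,U_t)-g_t\le\Delta.$$
Divide $[0,\tau_A]$ into stages. A stage ends when $g$ has fallen by at least $\Delta$ since the stage began, or when $U$ becomes empty. There are at most $k=\lfloor T_-(A)/\Delta\rfloor+1$ stages.

By (4), $u(X_t,U_t)$ varies by at most $3\Delta$ within a stage, including its endpoint. By optional stopping, the mean remaining duration is therefore at most $3\Delta$ from any state of $(X,U)$ in the stage. By (K), the increment $\xi$ of $Y$ over a stage satisfies $\mathbb E[|\xi|^p\mid\text{past}]\le p!(6\Delta)^p$.

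Orthogonality of the increments gives the variance bound. Bernstein's martingale inequality gives $\tau_A\le T_-(A)+\Delta+C\Delta(\sqrt{kz}+z)$ with probability at least $1-e^{-z}$. This implies the tail bound. ∎

**Corollary 4.**

(a) If $A=A_1\cup\dots\cup A_N$, then
$$\sqrt{T(A)}\le\max_i\sqrt{T(A_i)}+C\sqrt{\operatorname{diam}A\cdot\log N}.$$

(b) If the points of $\mathcal N$ are at mutual distance at least $r$, and $A_x$ lies within distance $2r$ of $x$ for each $x\in\mathcal N$, then
$$T\Big(\bigcup_{x\in\mathcal N}A_x\Big)\lesssim\max_xT(A_x)+\Gamma(\mathcal N).$$

*Proof.* For (a), assume $N\ge2$ and reduce to $A$. Apply Lemma 3 to each $A_i$ with $z+\log N$ in place of $z$. A union bound and Minkowski's inequality finish the proof.

For (b), fix a sequence of partitions of $\mathcal N$ as in the definition of $\Gamma$. If a cell $E$ has at least two points, then $\bigcup_{x\in E}A_x$ has diameter at most $5\operatorname{diam}E$. A cell at level $k$ has at most $2^{2^{k+1}}$ children. Iterate (a) down the partitions. ∎

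Taking $A_x=\{x\}$ recovers Lehec's bound $t_{\rm cov}\lesssim\Gamma(V)$.

## 3. A growth inequality for cover times

The next lemma takes the place of the Gaussian free field. Its proof runs a knockout tournament among conditional expected cover times.

**Lemma 5.** There is an absolute $\theta_0\in(0,1)$ with the following property. Let $A_1,\dots,A_N$ have diameters at most $\theta_0r$ and contain points $x_1,\dots,x_N$ at mutual distance at least $r$. Suppose that $T_-(A_i)\ge t$ for all $i$, and that $A=\bigcup_i A_i$ has diameter at most $\Delta$. If the integer $k\ge1$ satisfies $2^k\le N$ and $12k\Delta\le t$, then
$$T_-(A)\ge t+c\sqrt{rtk}-C\Delta.$$

*Proof.* Reduce to $A$ and fix a starting state. Let $Q$ and $\pi$ be the generator and stationary law of the reduced chain, and put
$$\ell_x(v)=\pi_x^{-1}\int_0^v1_{\{X_w=x\}}\,dw.$$
The function $Qh(\cdot,x)$ equals $-1$ off $x$ and has $\pi$-mean zero. Therefore
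$$M^x_v=h(X_v,x)+v-\ell_x(v)$$
is a martingale. From every state, $|\mathbb E\ell_x(v)-v|\le\Delta$, and the Markov property then gives $\mathbb E\ell_x(v)^2\le2(v+\Delta)^2$.

Divide $[0,t/4]$ into $k$ blocks of length $s=t/(4k)\ge3\Delta$. In Steps 1 and 2, increments and quadratic variations $[\,\cdot\,]$ are taken over one block, and expectations are conditional on the history before that block.

*Step 1: distant points fluctuate differently.* Fix $x\ne y$. Write $\kappa=\kappa(x,y)$, $f=h(\cdot,x)-h(\cdot,y)$ and $Z=M^x-M^y$. Then $|f|\le\kappa$ and $df(X)=dZ+d\ell_x-d\ell_y$. Writing the block as $[0,s]$, integration by parts gives
$$[Z]=f(X_s)^2-f(X_0)^2+2h(x,y)\ell_x(s)+2h(y,x)\ell_y(s)-2\int_0^sf(X_{v-})\,dZ_v.$$
Taking expectations gives $\kappa s\le\mathbb E[Z]\le3\kappa s$. Taking $L^2$ norms then gives $\|[Z]\|_2\lesssim\kappa s$.

The increment $\zeta$ of $Z$ thus satisfies $\mathbb E\zeta^2\ge\kappa s$. By the Burkholder–Davis–Gundy inequality, $\mathbb E\zeta^4\lesssim(\kappa s)^2$. Hölder's inequality yields
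$$\mathbb E|\zeta|\ge c_0\sqrt{\kappa s} \tag{5}$$
for an absolute $c_0>0$.

*Step 2: the cover martingale of $A_i$ follows $M^{x_i}$.* Write $\tau_i=\tau_{A_i}$ and $\delta=\theta_0r$. Define the martingales
$$Y^i_v=\mathbb E[\tau_i\mid\mathcal F_v],\qquad R^i_v=Y^i_v-M^{x_i}_{v\wedge\tau_i}.$$
Let $U$ be the unvisited part of $A_i$. With all processes stopped at $\tau_i$, we have
$$R^i=b+g+\ell_{x_i},\qquad g=T_-(U),\qquad b=u(X,U)-h(X,x_i)-g.$$
Here $|b|\le\delta$. Before $\tau_i$, this follows from (3) and the inequality $h(z,x_i)\le\mathbb E_zH_U+\delta$. At $\tau_i$, it holds because $X_{\tau_i}\in A_i$.

The process $g$ decreases, with jumps of size at most $\delta$ by (4). Since $R^i$ is a martingale, the expected decrease of $g$ is at most $s+\Delta+2\delta$. So the total variations of $g$ and $\ell_{x_i}$ have expected sum at most $4s$, and $\mathbb E[g]\le4\delta s$.

Integration by parts for $b^2$, with $db=dR^i-dg-d\ell_{x_i}$, gives $\mathbb E[b]\le\delta^2+8\delta s\le9\delta s$. Hence
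$$\mathbb E[R^i]\le2\mathbb E[b]+2\mathbb E[g]\le26\,\theta_0rs. \tag{6}$$

Put $\widetilde Y^i=M^{x_i}+R^i$. This martingale starts at a value at least $t$. If $\theta_0$ is small enough, (5) and (6) show that for $i\ne j$, every block increment of $\widetilde Y^i-\widetilde Y^j$ has conditional $L^1$ norm at least $\frac12c_0\sqrt{rs}$.

*Step 3: the tournament.* Start with $2^k$ indices. Before each block, pair the surviving indices. After the block, keep from each pair the index with the larger value of $\widetilde Y$.

If $\xi$ is centered and $a$ is constant, then
$$\mathbb E|a+\xi|\ge\max\{|a|,\mathbb E|\xi|-|a|\}\ge\tfrac12\mathbb E|\xi|.$$
Since $\max(y,y')=\frac12(y+y')+\frac12|y-y'|$, each block raises the expected average value of the survivors by at least $\frac18c_0\sqrt{rs}$. Therefore
$$\mathbb E\max_i\widetilde Y^i_{t/4}\ge t+\tfrac1{16}c_0\sqrt{rtk}.$$

*Step 4: return to $\tau_A$.* If $\tau_i\ge t/4$, then $\widetilde Y^i_{t/4}=Y^i_{t/4}\le\mathbb E[\tau_A\mid\mathcal F_{t/4}]$. Otherwise,
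$$\widetilde Y^i_{t/4}=\tau_i+M^{x_i}_{t/4}-M^{x_i}_{\tau_i}\le t/4+\Delta\le t/2.$$
Let $a=\mathbb E\tau_A\ge t$. By Jensen's inequality and Lemma 3,
$$\mathbb E\max_i\widetilde Y^i_{t/4}\le a+\mathbb E(a/2-\tau_A)_+\le a+\frac{\operatorname{Var}\tau_A}{2a}\le a+C\Delta.$$
The starting state was arbitrary, so the lemma follows. ∎

From now on, let $K$ be the absolute constant given by (T) for $\theta=\theta_0/13$. Call a set $S$ *uniform* if $|S|\ge2$ and its points are at mutual distance at least $\operatorname{diam}(S)/K$. Put
$$\widehat S=\{y\in V:\kappa(y,S)\le6\operatorname{diam}S\}.$$

**Proposition 6.** Let $W\subseteq V$ and $\Lambda\ge1$. Suppose that every uniform $S\subseteq W$ satisfies
$$\operatorname{diam}S\cdot\log|S|\le\Lambda\big(T_-(\widehat S)+\operatorname{diam}S\big). \tag{7}$$
Then $\Gamma(W)\lesssim\Lambda\,t_{\rm cov}$.

*Proof.* The function $\Phi(A)=T_-(\widehat A)^{1/2}+(\operatorname{diam}A)^{1/2}$ is increasing, and $\Phi(W)\lesssim\sqrt{t_{\rm cov}}$. It suffices to verify the hypothesis of (T) with $\alpha\asymp\Lambda^{-1/2}$.

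Take sets $A_1,\dots,A_N$ as in (T), with union $A$. Put
$$t=\min_iT_-(\widehat A_i),\qquad t'=T_-(\widehat A)\ge t,\qquad b=\frac{r\log N}{\Lambda}.$$
Then
$$\Phi(A)-\min_i\Phi(A_i)\ge\sqrt{t'}-\sqrt t+\tfrac12\sqrt r.$$
We show that the right side is $\gtrsim\sqrt b$. Fix a large absolute constant $C_1\ge2K$. The claim is clear if $b\le C_1r$, so assume $b>C_1r$.

Choose one point from each $A_i$ and apply (7). This gives $t'\ge b-Kr\ge b/2$, which settles the case $t\le b/4$.

If $t>b/4$, apply Lemma 5 to the sets $\widehat A_i$, with $\Delta=13Kr$ and $k=\lfloor b/(624Kr)\rfloor$. Its hypotheses hold because $\operatorname{diam}\widehat A_i\le13\theta r$, $k\le\log N$ and $12k\Delta\le b/4$. For large $C_1$ we have $k\ge1$, and the error $C\Delta$ is absorbed because $\sqrt{tb}\ge C_1r/2$. We obtain $t'\ge t+c\sqrt{tb}$. Since $b<4t$, this implies $\sqrt{t'}-\sqrt t\gtrsim\sqrt b$. ∎

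## 4. Lower bounds at one scale

Without reversibility, a well separated set can be covered quickly. The next lemma shows that this forces a fixed order of visits.

**Lemma 7.** Let $|S|\ge2$ and $t=T_-(S)$. Suppose $S$ is partitioned into classes, with points of different classes at distance at least $4t$. Then there is an ordered partition $S_1,\dots,S_g$ refining the classes such that
$$T_-(S_1)+\sum_{i=2}^g\min_{x\in S_{i-1}}u(x,S_i)\le2t.$$

*Proof.* Start at a state $z$ with $u(z,S)=t$. Let $\sigma$ be the first time at which some unvisited $y\in S$ has $h(X_\sigma,y)\ge2t$. The strong Markov property gives $t\ge2t\,\mathbb P(\sigma<\infty)$. So $G=\{\sigma=\infty\}$ has probability at least $1/2$.

On $G$, if $x\in S$ is first visited before $y\in S$, then $h(x,y)<2t$. For points of different classes, at most one of $h(x,y)$ and $h(y,x)$ is below $2t$. Their relative order is therefore nonrandom on $G$.

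Cut the order of first visits into maximal runs, each lying in one class. Two points of a class are in the same run exactly when no point of another class falls between them. So on $G$, the runs $S_1,\dots,S_g$ and their order are nonrandom.

Let $\sigma_i$ be the cover time of $S_1\cup\dots\cup S_i$. For $i\ge2$, consider the event that at time $\sigma_{i-1}$ the walk is in $S_{i-1}$ and has not touched $S_i$. It is $\mathcal F_{\sigma_{i-1}}$-measurable and contains $G$. Hence
$$\mathbb E(\sigma_i-\sigma_{i-1})\ge\tfrac12\min_{x\in S_{i-1}}u(x,S_i).$$
Sum these inequalities and use $\mathbb E\sigma_1\ge T_-(S_1)$. ∎

**Lemma 8.** For every $b\ge1$ there is $c_b>0$ with the following property. Let $W\subseteq V$ be identified with $[q]^k$, where $q\ge2$, and let $\operatorname{diam}W\le br$. Suppose that $T_-(F)\ge r$ whenever $F\subseteq W$, $|F|\ge q/4$, and some coordinate is injective on $F$. Then $T_-(W)\ge c_brk$.

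*Proof.* Assume $k\ge1$ and reduce to $W$. Put
$$p=\frac1{48(1+b)^2},\qquad c_b=\frac p{2\log_2(4/p)}.$$
Suppose $T_-(F)\ge r$, and let $a=u(x,F)\ge r$. By (3) and (K), $\mathbb E_x\tau_F^2\le2(a+br)^2$. The Paley–Zygmund inequality gives
$$\mathbb P_x(\tau_F>r/2)\ge6p. \tag{8}$$

For nonempty $U\subseteq W$, let $\delta_i(U)$ be the density in $[q]^i$ of its projection onto the first $i$ coordinates. We prove by induction on $i$ that
$$T_-(U)\ge c_br\big(i+\log_2\delta_i(U)\big). \tag{9}$$
The lemma is the case $U=W$, $i=k$. The case $i=0$ is trivial. If $\delta_{i-1}(U)\ge2\delta_i(U)$, then (9) follows directly from the induction hypothesis.

Otherwise, split $U$ into its $N$ nonempty fibers over the first $i-1$ coordinates. On average, the $i$th coordinate takes more than $q/2$ values per fiber. So it takes at least $q/4$ values on at least a third of the fibers, and (8) applies to those fibers.

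From any starting state $x$, the expected fraction of fibers not completely visited by time $r/2$ is thus at least $2p$. This fraction exceeds $p$ with probability at least $p$. Let $\sigma$ be the first time at which at most $pN$ fibers are not completely visited. Then $\mathbb E_x\sigma\ge pr/2$.

If $pN<1$, then $i+\log_2\delta_i(U)\le i+\log_2(N/q^{i-1})\le\log_2(4/p)$, and (9) follows.

If $pN\ge1$, then exactly $\lfloor pN\rfloor\ge pN/2$ fibers remain at time $\sigma$, because fibers are completed one at a time. The unvisited set $U_\sigma$ therefore satisfies $\delta_{i-1}(U_\sigma)\ge\frac p2\delta_i(U)$. By induction,
$$u(x,U)\ge\frac{pr}2+c_br\Big(i-1+\log_2\frac{p\,\delta_i(U)}2\Big),$$
which is (9). ∎

**Proof of Theorem 1.** The upper bound follows from Corollary 4. For the lower bound, we verify (7) with $W=V$ and $\Lambda\lesssim\lambda$.

Let $S$ be uniform, and put $r=\operatorname{diam}(S)/K$. Suppose $F\subseteq S$ has $g\ge2$ points and $T_-(F)\le r/8$. Lemma 7, with singleton classes, orders $F$ as $x_1,\dots,x_g$ so that
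$$\sum_{i<g}h(x_i,x_{i+1})\le r/4. \tag{10}$$
We bound $g$ in two ways.

*Using $\rho$.* Close the path into a cycle. Its forward $h$-length is at most $(K+1)r$, while its forward and backward lengths sum to at least $gr$. Hence $g\le(K+1)(1+\rho)$.

*Using $\beta$.* We test against the Hilbert matrix, as in the classical lower bound for triangular truncation. For $i>j$, (10) gives $h(x_i,x_j)-h(x_j,x_i)\ge r/2$. Therefore
$$\sum_{i\ne j}\frac{h(x_i,x_j)}{i-j}\gtrsim rg\log g. \tag{11}$$
Put $f_i=h(\cdot,x_1)-h(\cdot,x_i)$. Since $(I-P)h(\cdot,x)=1-1_{\{x\}}/\pi_x$, we have
$$h(x_i,x_j)=h(x_i,x_1)+h(x_1,x_j)-\mathcal E(f_i,f_j),\qquad\mathcal E(f_i,f_i)=\kappa(x_1,x_i)\le Kr.$$
The symmetric part of $\mathcal E$ is an inner product on functions modulo constants. With respect to it, $\mathcal E$ is represented by an operator of norm at most $\beta$. Hilbert's inequality, valid in any inner product space, states that
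$$\Big|\sum_{i\ne j}\frac{\langle v_i,w_j\rangle}{i-j}\Big|\le4\Big(\sum_i\|v_i\|^2\Big)^{1/2}\Big(\sum_j\|w_j\|^2\Big)^{1/2}.$$
Applying it to each of the three terms bounds the left side of (11) by $4(2+\beta)Krg$. Hence $\log g\lesssim\beta$.

Together, the two bounds give an integer $q\ge8$ with $\log q\lesssim\lambda$ such that every $F\subseteq S$ with $|F|\ge q/4$ has $T_-(F)>r/8$. Apply Lemma 8 to any $q^k$ points of $S$, where $k=\lfloor\log|S|/\log q\rfloor$. We get $T_-(S)+r\gtrsim r\log|S|/\lambda$. This implies (7), and Proposition 6 completes the proof. ∎

## 5. A local dimension

For Theorem 2 we replace the global parameter $\lambda$ by a local quantity that linear programming can compute. Write
$$B(y,s)=\{z:\kappa(y,z)\le s\},\qquad B^+(y,s)=\{z:h(y,z)\le s\}$$
for metric balls and forward balls.

Let $A\ne\emptyset$ have diameter at most $r$, and put $s_j=2^{-j}r/(8K)$. Define $\dim(A,r)$ to be the largest integer $m\ge0$ for which there are an integer $J\ge1$ and a probability measure $\mu$ on $A$ such that, for all $y\in V$,
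$$\mu(B(y,s_j))\le2^{-mj}\quad(1\le j\le J),\qquad\mu(B^+(y,s_J))\le2^{-mJ}. \tag{12}$$
These constraints force $mJ\le\log_2n$. So $\dim(A,r)$ can be computed by solving $O(\log^2n)$ linear programs.

**Proposition 9.** $\ r\dim(A,r)\lesssim T_-(A)+r$.

*Proof.* We may assume $\dim(A,r)\ge12$. After decreasing $m$ by at most a factor of two, (12) holds with $m=12k$ for an integer $k\ge1$. Put $\varepsilon=s_J$.

*Step 1: a set separated in both directions.* Let
$$A'=\big\{x\in A:\ \mu\{y:h(y,x)\le\varepsilon\}\le2\cdot2^{-mJ}\big\}.$$
By Fubini's theorem and Markov's inequality, $\mu(A')\ge1/2$. Choose $S\subseteq A'$ maximal subject to the following conditions:

1. $h(x,y)>\varepsilon$ for all distinct $x,y\in S$.
2. $|S\cap B(y,s_j)|\le2^{m(J-j)/2}$ for all $y\in V$ and $5\le j\le J$.

Call a ball *full* if equality holds in condition 2. By maximality, each point of $A'$ either lies in a full ball or is within $h$-distance $\varepsilon$ of a point of $S$ in one of the two directions. Points of the second kind have total mass at most $3|S|2^{-mJ}$.

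For each $j$, a maximal disjoint family of full balls of radius $s_j$ has at most $|S|2^{-m(J-j)/2}$ members. The concentric balls of radius $s_{j-2}$ cover all full balls of radius $s_j$. Thus
$$\frac12\le3|S|2^{-mJ}+|S|2^{-mJ/2}\sum_{j\ge5}2^{-m(j-4)/2}\le4|S|2^{-mJ/2}.$$
So $|S|\ge2^{mJ/2}/8$. The uniform measure $\nu$ on $S$ therefore satisfies $\nu(B(y,s_j))\le2^{-m(j-4)/2}$ for $5\le j\le J$.

Put $j_0=a_0+4$ and $I=J-j_0$. If $I\le6$, then $\varepsilon\asymp r$, and (M) gives $T_-(S)\ge\varepsilon\log|S|\gtrsim rm$. Assume from now on that $I\ge7$.

*Step 2: product coordinates.* This step is a discrete form of the map from an ultrametric space onto a cube in [13].

Apply (U) to $(S,\nu)$. For $1\le j\le I$, every $d$-ball of radius $s_{j+j_0}=2^{I-j}\varepsilon$ has $\nu'$-mass at most $2^{-mj/4}=8^{-kj}$.

Order $S'$ so that every $d$-ball is an interval. In that order, assign to its points consecutive half-open subintervals of $[0,1)$ with lengths given by $\nu'$. This defines a map $\psi:[0,1)\to S'$. The preimage of each ball above is an interval of length at most $8^{-kj}$.

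Consider the points
$$\psi\Big(\sum_{j=1}^I2e_j8^{-kj}\Big),\qquad e_j\in\{0,\dots,4^k-1\}.$$
If two digit sequences differ within the first $j$ places, the arguments of $\psi$ differ by more than $8^{-kj}$. The two points then lie in different $d$-balls of radius $2^{I-j}\varepsilon$. In particular, all these points are distinct. Let $W$ be the set they form.

View each $e_j$ as a row in $[4]^k$, and take the $k$ columns of the resulting array as coordinates. This identifies $W$ with $[q]^k$, where $q=4^I$.

Suppose some coordinate is injective on $F\subseteq W$. Points of $W$ in one $d$-ball of radius $2^{I-j}\varepsilon$ share their first $j$ rows. Also $|F|\le4^I$. So for every integer $i\ge0$,
$$\text{each $d$-ball of radius }2^i\varepsilon\text{ contains at most }4^i\text{ points of }F. \tag{13}$$

*Step 3: large sets of this kind are slow to cover.* For nonempty $E\subseteq F$, put $w(E)=\max\{1,T_-(E)/\varepsilon\}$. We claim that
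$$|E|\le2304\,w(E)^2. \tag{14}$$
We use induction on $|E|$. Singletons satisfy (14). If $|E|\ge2$, condition 1 gives $w:=w(E)=T_-(E)/\varepsilon>1$.

Choose $i$ with $4w\le2^i<8w$, and partition $E$ by the $d$-balls of radius $2^i\varepsilon$. By (13), each class has at most $64w^2$ points. Since $\kappa\ge d$, Lemma 7 applies. Together with condition 1, it gives a refinement $E_1,\dots,E_g$ with
$$\sum_lw(E_l)\le2w+1\le3w.$$
At most 18 parts have $w(E_l)>w/6$. The other parts are proper subsets of $E$, so the induction hypothesis applies to them. Hence
$$|E|\le18\cdot64w^2+2304\cdot\frac w6\cdot3w=2304w^2,$$
which proves (14).

If $|F|\ge q/4$, then (14) gives $w(F)\ge2^I/96>1$. Thus $T_-(F)\ge s_{j_0}/96\asymp r$. Lemma 8 now gives $T_-(A)\ge T_-(W)\gtrsim rk$. ∎

The next proposition is a partial converse. It splits a set into a part that is covered quickly and a part that lies in few smaller balls.

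**Proposition 10.** Let $m=1+\dim(A,r)$. In deterministic polynomial time one can find $A^\circ\subseteq A$ such that

- $T(A^\circ)\lesssim rmL$, and
- $A\setminus A^\circ$ is covered by $2^{O(mL)}$ metric balls of radius $r/(16K)$.

*Proof.* *Step 1: covers.* Fix $J$. Every nonnegative measure on $A$ satisfying (12) has total mass less than $1$, by the choice of $m$.

Assign level $j$ to $B(y,s_j)$ and level $J$ to $B^+(y,s_J)$. Give a ball of level $j$ the cost $2^{-mj}$. By linear programming duality, these balls admit a fractional cover of $A$ of cost less than $1$. The greedy algorithm [14] therefore finds a cover of cost at most $1+\log n\le2^L$. This cover has at most $2^{L+mj}$ members of level at most $j$.

Put $J_0=\lceil100L\rceil$, $k_*=\lceil L\rceil$ and $J_k=2^kJ_0$. For $0\le k\le k_*$, let $\mathcal C_k$ be such a cover with $J=J_k$. Note that $n\le2^{J_{k_*}}$.

Obtain $A^\circ$ by deleting from $A$ all members of these covers whose level is less than $J_0$. These members are metric balls of radius at most $s_1$, and there are $2^{O(mL)}$ of them. It remains to bound $T(A^\circ)$, and we may assume $|A^\circ|\ge2$.

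*Step 2: links.* Intersect every member of every cover with $A^\circ$, and discard empty sets. Each remaining set $E$ has some level $j\ge J_0$. Choose a center $z_E\in E$ as follows.

If $E$ comes from a metric ball, choose any point. By (M), $u(z_E,E)\le2^{L+1}s_j$.

If $E$ comes from a forward ball $B^+(z,s_j)$, then any distinct $y,y'\in E$ satisfy
$$\min\{h(y,y'),h(y',y)\}=T_-(\{y,y'\})\le u(z,\{y,y'\})\le2s_j.$$
Orient each pair in a direction of $h$-length at most $2s_j$. In a tournament, a vertex of maximum out-degree reaches every vertex in at most two steps. Taking this vertex as $z_E$, we get $h(z_E,y)\le4s_j$ for all $y\in E$.

For each $k$, assign to every point of $A^\circ$ a member of $\mathcal C_k$ containing it. Given $y\in A^\circ$, put $y_{k_*+1}=y$. For $k=k_*,\dots,0$, let $E_k\in\mathcal C_k$ be the member assigned to $y_{k+1}$, and put $y_k=z_{E_k}$.

Call $y_0$ the *root* of $y$. The $k$th *link* of $y$ is $(y_k,E_k)$ if $E_k$ comes from a metric ball, and $(y_k,\{y_{k+1}\})$ otherwise. The link inherits the level of $E_k$. Every link $(z,E)$ of level $j$ satisfies
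$$u(z,E)\le2^{L+1-j}r. \tag{15}$$

There are at most $2^{L+mJ_0}\le2^{2mJ_0}$ roots. At level $j$, there are at most $(k_*+1)2^{L+mj}$ metric links. A forward link of level $j=J_k$ is determined by $y_{k+1}$, which has at most $2^{L+2mj}$ possible values. For $k=k_*$, this last bound uses $n\le2^j$. In total there are at most $2^{3mj}$ links of level $j$.

*Step 3: independent runs.* Reduce to $A^\circ$ and start the chain at any $o\in A^\circ$.

Say that a root $z$ *fails* if $H_z>4r$. This has probability at most $1/4$. Say that a link $(z,E)$ of level $j$ *fails* if $\tau_E>H_z+2^{-j/2}r$. By (15) and the strong Markov property, this has probability at most $2^{L+1-j/2}\le2^{-j/4}$.

If neither the root nor any link of $y$ fails, then
$$H_y\le4r+(k_*+1)2^{-J_0/2}r\le5r.$$

Take $N=64mJ_0$ independent runs from $o$. By Hoeffding's inequality, a given root fails in at least $N/2$ runs with probability at most $e^{-8mJ_0}$. A given link of level $j$ fails in at least $32m$ runs with probability at most
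$$\binom N{32m}2^{-8mj}\le(2eJ_0)^{32m}2^{-8mj}\le2^{-4mj}.$$
By a union bound, with probability at least $1/2$ none of these events occurs. In that case, each $y$ suffers a failure in fewer than $N/2+32m(k_*+1)\le N$ runs. So the $N$ runs, each truncated at time $5r$, together cover $A^\circ$.

A single walk produces such independent truncated runs by repeatedly running for time $5r$ and then waiting until it is at $o$. Each repetition has mean duration at most $6r$. Repeating batches of $N$ runs until one batch covers gives $u(o,A^\circ)\le12Nr\lesssim rmL$. ∎

## 6. Proof of Theorem 2

**The algorithm.** Compute $h$ by solving linear systems. Put $r_i=2^{-i}D$, $i_*=\lceil L\rceil$ and $V_0=V$. For $i=0,\dots,i_*$, do the following.

1. Choose a maximal set $\mathcal N_i\subseteq V_i$ whose points are at mutual distance greater than $r_i$.
2. For each $x\in\mathcal N_i$, compute $m_{i,x}=1+\dim(B(x,2r_i),4r_i)$.
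3. If $i<i_*$, let $A_{i,x}=B(x,2r_i)^\circ$ be the set given by Proposition 10 with $r=4r_i$. If $i=i_*$, let $A_{i,x}=B(x,2r_i)$.
4. Put $V_{i+1}=V_i\setminus\bigcup_{x\in\mathcal N_i}A_{i,x}$.

Output
$$\Psi=\max_{i,x}\,r_im_{i,x}+\frac1L\max_i\Gamma(\mathcal N_i),$$
with each $\Gamma(\mathcal N_i)$ evaluated within an absolute factor by (A). All steps are deterministic and take polynomial time. Note that $\Psi\ge D$.

**Upper bound.** The sets $A_{i,x}$ cover $V$. For $i<i_*$, Proposition 10 gives $T(A_{i,x})\lesssim L\Psi$. For $i=i_*$, (M) gives $T(A_{i,x})\le4r_{i_*}2^L\le4D$.

By Corollary 4(b), for each $i$,
$$T\Big(\bigcup_{x\in\mathcal N_i}A_{i,x}\Big)\lesssim L\Psi+\Gamma(\mathcal N_i)\lesssim L\Psi.$$
Applying Corollary 4(a) to these $i_*+1$ unions gives
$$t_{\rm cov}\lesssim L\Psi+D\log(i_*+1)\lesssim L\Psi.$$

**Lower bound.** Proposition 9 gives
$$r_im_{i,x}\lesssim T_-(B(x,2r_i))+r_i\lesssim t_{\rm cov}. \tag{16}$$
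It remains to show that $\Gamma(\mathcal N_j)\lesssim L\,t_{\rm cov}$ for each $j$. By Proposition 6, it suffices to verify (7) for $W=\mathcal N_j$ with $\Lambda\lesssim L$.

Let $S\subseteq\mathcal N_j$ be uniform, with diameter $\Delta$. Choose $i\ge0$ with $r_{i+1}<\Delta\le r_i$. Since $\Delta>r_j$, we have $i<j$, and so $S\subseteq V_{i+1}$.

By maximality of $\mathcal N_i$, some $x\in\mathcal N_i$ is within distance $r_i$ of a point of $S$. It follows that
$$S\subseteq B(x,2r_i)\setminus A_{i,x},\qquad B(x,2r_i)\subseteq\widehat S.$$
By Proposition 10, $S$ is covered by $2^{O(m_{i,x}L)}$ balls of diameter at most $r_i/(2K)<\Delta/K$. Each such ball contains at most one point of $S$. Hence $\log|S|\lesssim m_{i,x}L$, and the first inequality in (16) gives
$$\Delta\log|S|\lesssim L\,r_im_{i,x}\lesssim L\big(T_-(\widehat S)+\Delta\big).$$
This is (7). Therefore $\Psi\lesssim t_{\rm cov}$. ∎
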